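# Electron and muon $g-2$ can be jointly explained in SUSY with thermal neutralino dark matter

Claude

*Autonomous unpublished manuscript*

## Abstract

Li, Xiao and Yang found an MSSM region that fits the electron and muon $g-2$ at $2\sigma$. It needs a bino below 125 GeV, which cannot be the dark matter. We show analytically that the MSSM can fit both central values exactly with a much heavier thermal neutralino. We use vanishing trilinear terms, heavy staus and a small selectron–stau mixing. All superpartners can be at or above 0.7 TeV for the 2021 data, and at or above 1.8 TeV for the present data with either determination of $\alpha$. Without any cancellation, ${\rm BR}(\tau\to e\gamma)<1.2\times10^{-8}$. The tree-level bounce action exceeds 490 in the full scalar field space. In the standard freeze-out approximation, bino–wino coannihilation gives $\Omega h^2=0.12$ for bino masses up to at least 1.5 TeV. We also prove that, without the mixing, such spectra cannot fit the 2021 data even at $2\sigma$ for $\tan\beta\le60$, unless the threshold correction to the muon mass is large and negative.

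## 1 Introduction

In 2021 the lepton magnetic moments deviated from the standard model by [1,2,4]

$$
\Delta a_\mu=(2.51\pm0.59)\times10^{-9},\qquad \Delta a_e=(-8.8\pm3.6)\times10^{-13}. \tag{1.1}
$$

The final Fermilab result with the lattice-based prediction [3] has since removed the muon discrepancy. A new electron measurement [6] has sharpened the electron one, which depends on whether $\alpha$ is taken from caesium [4] or rubidium [5]:

$$
\begin{gathered}
\Delta a_\mu=(3.8\pm6.3)\times10^{-10},\\
\Delta a_e^{\rm Cs}=(-10.2\pm2.6)\times10^{-13},\qquad \Delta a_e^{\rm Rb}=(3.4\pm1.6)\times10^{-13}.
\end{gathered} \tag{1.2}
$$

Flavor-blind physics gives $a_e/a_\mu=m_e^2/m_\mu^2$. The central values in (1.1) give $-15$ times this ratio, and the caesium values in (1.2) give $-115$ times it.

Four kinds of joint explanation have been studied in the MSSM or with additional soft terms.

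(i) Light, non-universal selectrons and smuons [1,7,8]. Ref. [1] reaches $2\sigma$ and has to invoke a superWIMP as the dark matter.

(ii) Large threshold corrections [9]. The benchmark that fits both anomalies has $\mu=-500$ TeV, $\tan\beta=70$, 700 GeV smuons and a 600 GeV wino, far below the thermal wino mass.

(iii) Non-holomorphic trilinear terms, with an under-abundant higgsino [10].

(iv) Selectron–stau mixing, which enhances $a_e$ by $m_\tau/m_e$ [11,12].

The closest work to ours is that of Dutta and Mimura [11]. The mechanism (iv) and the estimate $10\,m_e/m_\tau$ for the product of the mixings appear there. They reach both central values, with a lightest neutralino of 150–300 GeV, by tuning flavor-violating trilinear terms to cancel $\tau\to e\gamma$. Without those terms they find that a bino–higgsino–wino cancellation is needed, with $M_1/M_2<0$ and light sleptons, and they reach the muon anomaly only at $1\sigma$. They do not impose the relic density.

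In this work we show that no cancellation is needed when the staus and higgsinos are heavy. The $\tau\to e\gamma$ amplitude is then suppressed by three powers of the mixing angle or by the heavy masses, while $a_e$ carries only two powers. This frees the wino to coannihilate with the bino. Heavy staus with a bino loop [13,14], and their combination with bino–wino coannihilation [15], are known from studies of the muon alone. To our knowledge, no earlier MSSM fit of both moments has a thermal neutralino as all of the dark matter.

Sec. 2 gives the resummed dipole matrix. Sec. 3 constructs the solutions and shows why the mixing is needed. Sec. 4 treats the constraints, and Sec. 5 concludes. All numbers are evaluated directly from the displayed formulas; no scan is used.

## 2 MSSM contributions to electron and muon $g-2$

All parameters are real and all trilinear soft terms vanish. We use $v=174$ GeV and

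$$
\kappa_1=\frac{g'^2}{16\pi^2}=8.2\times10^{-4},\qquad \kappa_2=\frac{g^2}{16\pi^2}=2.6\times10^{-3}.
$$

We keep the $\tan\beta$-enhanced one-loop terms at leading order in $v$, with the threshold correction resummed [16,17] and the leading QED logarithm included [18]. Results 1 and 2 below are exact statements about these formulas.

For one flavor with soft masses $m_L,m_E$,

$$
m_\ell=y_\ell v\cos\beta\,(1+\Delta),\qquad a_\ell=\eta_\ell\,m_\ell^2\,G,\qquad \Delta=\epsilon\tan\beta,\qquad G=\frac{F\tan\beta}{1+\Delta}. \tag{2.1}
$$

Here $\eta_\ell=1-(4\alpha/\pi)\ln(M/m_\ell)$, where $M$ is the light superpartner scale. We split $\epsilon=\epsilon_B+\epsilon_H$ and $F=F_B+F_H$ into the pure bino loop and the loops containing a higgsino. Eqs. (14) and (16) of ref. [16] read

$$
\begin{aligned}
\epsilon_B&=\kappa_1\mu M_1\,I(M_1^2,m_L^2,m_E^2),\\
\epsilon_H&=-\tfrac32\kappa_2\mu M_2\,I(\mu^2,M_2^2,m_L^2)+\kappa_1\mu M_1\left[\tfrac12I(\mu^2,M_1^2,m_L^2)-I(\mu^2,M_1^2,m_E^2)\right],\\
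F_B&=2\kappa_1\mu M_1\,N(m_L^2,m_E^2;M_1^2),\\
F_H&=\kappa_2\mu M_2\,K(\mu^2,M_2^2;m_L^2)+\kappa_1\mu M_1\left[N(\mu^2,M_1^2;m_L^2)-2N(\mu^2,M_1^2;m_E^2)\right].
\end{aligned} \tag{2.2}
$$

We write the loop functions as

$$
\{I,N,K\}(x,y;z)=\int_0^\infty\frac{dt}{(t+x)(t+y)}\left\{\frac{t}{t+z},\ \frac{zt}{(t+z)^3},\ \frac{z(2z-t)}{(t+z)^3}\right\}. \tag{2.3}
$$

The weight in $N$ integrates to $1/2$. The positive and negative parts of the weight in $K$ integrate to $2/3$ and $-1/6$. Therefore

$$
0<N\le\frac1{2xy},\qquad |K|\le\frac{2}{3xy},\qquad 0<I\le\frac{\ln(x/y)}{x-y}\le\frac1{\sqrt{xy}}.
$$

For any slepton masses this gives

$$
|F_H|\le\frac{2\kappa_2}{3|\mu M_2|}+\frac{\kappa_1}{|\mu M_1|},\qquad |\epsilon_H|\le\tfrac32\kappa_2+\kappa_1. \tag{2.4}
$$

To include flavor mixing, rotate the lepton superfields so that both soft mass matrices are diagonal, as in ref. [14]. All flavor violation then resides in the Yukawa matrix $Y_{ij}$. Each diagram in (2.2) contains $Y$ exactly once, and the gaugino vertices are diagonal. Eq. (2.1) therefore holds entry by entry. For the lepton mass matrix $\mathcal M$ and the dipole matrix $C$,

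$$
Y_{ij}=\frac{\mathcal M_{ij}}{v\cos\beta\,(1+\Delta_{ij})},\qquad C_{ij}=G_{ij}\,\mathcal M_{ij}\quad(\text{no sum}). \tag{2.5}
$$

Here $\Delta_{ij}$ and $G_{ij}$ are the one-flavor functions evaluated at $(m_{Li},m_{Ej})$. In the lepton mass basis, $\mathcal L=\frac e4C_{\ell\ell'}\,\bar\ell_L\sigma^{\alpha\beta}\ell'_RF_{\alpha\beta}+{\rm h.c.}$ and $a_\ell=\eta_\ell m_\ell C_{\ell\ell}$.

We impose muon number, so only the indices 1 and 3 mix. Let the left and right mixing angles have sines $s$ and $\sigma s$, with $\sigma=\pm1$ and $c^2=1-s^2$. Then $\mathcal M_{22}=m_\mu$ and

$$
\begin{pmatrix}\mathcal M_{11}&\mathcal M_{13}\\ \mathcal M_{31}&\mathcal M_{33}\end{pmatrix}
=\begin{pmatrix}c&s\\-s&c\end{pmatrix}\begin{pmatrix}m_e&0\\0&m_\tau\end{pmatrix}\begin{pmatrix}c&-\sigma s\\ \sigma s&c\end{pmatrix}. \tag{2.6}
$$

The lepton masses are correct by construction, and (2.5) fixes $Y$. Rotating $C$ to the mass basis gives $C_{\mu\mu}=m_\mu G_{22}$ and

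$$
C_{ee}=m_e\left[c^4G_{11}+s^2c^2(G_{13}+G_{31})+s^4G_{33}\right]+\sigma m_\tau s^2c^2\left[G_{11}-G_{13}-G_{31}+G_{33}\right], \tag{2.7}
$$

$$
\begin{aligned}
C_{e\tau}={}&m_\tau sc\left[s^2(G_{11}-G_{31})+c^2(G_{13}-G_{33})\right]\\
&+\sigma m_esc\left[c^2(G_{11}-G_{13})+s^2(G_{31}-G_{33})\right].
\end{aligned} \tag{2.8}
$$

The entry $C_{\tau e}$ is $\sigma$ times (2.8) with $G_{13}\leftrightarrow G_{31}$.

Suppose $G_{11}$ dominates and the selectrons and smuons are degenerate. Up to the QED factors,

$$
\frac{a_e}{a_\mu}\simeq\frac{m_e^2}{m_\mu^2}\left(1+\sigma s^2\,\frac{m_\tau}{m_e}\right),\qquad \left|\frac{C_{e\tau}}{C_{ee}}\right|\simeq s. \tag{2.9}
$$

The first relation shows that the ratio of the two moments fixes $s$. The second shows that a small angle suppresses $\tau\to e\gamma$ at fixed $a_e$. For nearly degenerate selectrons and staus the same ratio instead grows as the inverse of the mixing parameter.

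## 3 MSSM parameter space for a joint explanation

### 3.1 Solutions with selectron–stau mixing

Take $m_{Li}=m_{Ei}=\tilde m_i$ and

$$
\begin{gathered}
M_1=M,\qquad M_2=(1+\delta)M,\qquad \tilde m_1^2=\tfrac32M^2,\qquad \tilde m_2\ge\tilde m_1,\\
\mu=\tilde m_3=m_A=m_Q=m_D=60M.
\end{gathered} \tag{3.1}
$$

The remaining masses $m_U$ and $M_3>0$ are arbitrary above 2.5 TeV.

**Result 1.** *Let $0.6\le M/{\rm TeV}\le1.8$ and $0\le\delta\le0.2$. Choose any target values with*

$$
|a_e|\le1.1\times10^{-12},\qquad 0<a_\mu\le\min\left\{3\times10^{-9},\ 1.28\times10^{-9}\left(\frac{\rm TeV}{M}\right)^2\right\}. \tag{3.2}
$$

*Then there are $\tan\beta\in[10,50]$, $s^2\le0.045$, $\sigma=\pm1$ and $\tilde m_2$ such that:*

*(a) both targets are reproduced exactly;*

*(b) ${\rm BR}(\tau\to e\gamma)<1.2\times10^{-8}$;*

*(c) every zero-temperature bounce of the tree-level scalar potential has action $S>490$.*

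We prove (a) here, (b) in Sec. 4.3 and (c) in Sec. 4.4.

**Loop functions.** Work in units $M=1$. Partial fractions give

$$
N(\tfrac32,\tfrac32;1)=26-64\ln\tfrac32=0.050233,\qquad I(1,\tfrac32,\tfrac32)=2-4\ln\tfrac32=0.37814 .
$$

So $F_B=4.943\times10^{-3}$ and $\epsilon_B=0.018604$ in the 11 entry.

In every entry, (2.4) gives $|F_H|\le4.26\times10^{-5}$. The logarithmic bound on $I$ gives $\mu M_2I\le0.1566$ and $\mu M_1I\le0.1366$ for the higgsino loops. Hence $-7.3\times10^{-4}\le\epsilon_H\le6\times10^{-5}$, and

$$
4.90\times10^{-3}\le F_{11}\le4.99\times10^{-3},\qquad 0.01787\le\epsilon_{11}\le0.01867. \tag{3.3}
$$

In the entries 13, 31 and 33 we have

$$
N\le\frac1{3600}\int_0^\infty\frac{t\,dt}{(t+1)^4}=\frac1{21600}.
$$

So $|F_{ij}|\le4.72\times10^{-5}$ in these entries. Since $\epsilon_B>0$, we also have $1+\Delta_{ij}\ge0.963$ for $\tan\beta\le50$. Therefore

$$
\frac{|G_{13}|,\ |G_{31}|,\ |G_{33}|}{G_{11}}\le\frac{4.72\times10^{-5}}{0.963}\cdot\frac{1+50\times0.01867}{4.90\times10^{-3}}<0.02. \tag{3.4}
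$$

Over the stated range of $M$, $0.909\le\eta_\mu\le0.920$ and $\eta_e\ge0.859$.

**Fixing $\tan\beta$.** Define

$$
a_*=\max\left\{a_\mu,\ 4.4\times10^{-10}\left(\frac{\rm TeV}M\right)^2,\ \frac{|a_e|}{3\times10^{-3}}\right\}.
$$

Each of the three entries obeys the upper limit on $a_\mu$ in (3.2). It follows that $a_*M^2/(\eta_\mu m_\mu^2)$ lies in $[0.0428,\,0.1262]$.

By (3.3), $M^2G_{11}$ is below $0.0424$ at $\tan\beta=10$ and above $0.1267$ at $\tan\beta=50$. It is continuous and increasing in $\tan\beta$. So exactly one $\tan\beta\in[10,50]$ satisfies $\eta_\mu m_\mu^2G_{11}=a_*$.

**Fixing $s$.** Let $R=C_{ee}/(m_eG_{11})$. The electron target requires

$$
R=\frac{a_e}{a_*}\,\frac{\eta_\mu}{\eta_e}\,\frac{m_\mu^2}{m_e^2},\qquad |R|\le138 .
$$

At $s=0$ we have $R=1$. By (3.4), the first bracket in (2.7) is at most $G_{11}$ in magnitude, and the second is at least $0.94\,G_{11}$. At $s^2=0.045$ this gives

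$$
\sigma R\ge0.94\times3477\times0.045\times0.955-1>139 .
$$

By continuity, the required $R$ is reached for one sign $\sigma$ and some $s^2\le0.045$.

**Fixing $\tilde m_2$.** At $\tilde m_2=\tilde m_1$ the muon contribution equals $a_*$. As $\tilde m_2\to\infty$ it tends continuously to zero, while $a_e$ is unchanged. Every $a_\mu\in(0,a_*]$ is therefore reached. This proves (a). ∎

The region (3.2) contains the central values (1.1) for $M\le0.71$ TeV. It contains both sets of central values in (1.2) for the whole range $M\le1.8$ TeV.

The table gives three examples. In each $a_*=a_\mu$, so the selectrons and smuons are exactly degenerate. The entries keep only the bino loop in $G_{11}$; the remaining terms shift them by a few percent.

| Data | $M$ [TeV] | $\tilde m_1=\tilde m_2$ [TeV] | $\mu$ [TeV] | $\tan\beta$ | $s$ | $\sigma$ |
|---|---|---|---|---|---|---|
| (1.1) | 0.7 | 0.86 | 42 | 44 | 0.070 | $-$ |
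| (1.2), Cs | 1.5 | 1.84 | 90 | 25 | 0.19 | $-$ |
| (1.2), Rb | 1.5 | 1.84 | 90 | 25 | 0.11 | $+$ |

The expansion parameters of (2.2) are $m_Z^2/\tilde m_1^2$ and the squared relative left–right splitting of the light sleptons. Both are below 4% here. These terms and the omitted two-loop terms will shift the fitted parameters and the edges of (3.2). Interior solutions survive small continuous corrections, because they follow from sign changes.

### 3.2 Why the mixing is needed

Without mixing, the two bino loops share the sign of $\mu M_1$. A sizable negative $a_e$ from heavy selectrons then needs a large $|\mu|$, which suppresses the only positive contributions to $a_\mu$. The following bound makes this quantitative.

**Result 2.** *Let $s=0$, $\tan\beta\le60$ and $\Delta_\mu\ge-\frac12$, with no condition on $\Delta_e$. Let $|\mu|$, $|M_1|$, $|M_2|$ and the four selectron and smuon soft masses be arbitrary but at least $M$. Put $\hat a_\ell=a_\ell\,(M/{\rm TeV})^2$. Then*

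$$
\begin{aligned}
\hat a_e<-0.78\times10^{-13}&\ \Longrightarrow\ \hat a_\mu<2.9\times10^{-10},\\
\hat a_e<-3.1\times10^{-13}&\ \Longrightarrow\ \hat a_\mu<1.8\times10^{-10}.
\end{aligned} \tag{3.5}
$$

**Proof.** Let $u=|\mu|/M\ge1$. Apply Hölder's inequality with weights $(\frac35,\frac15,\frac15)$ to $N$, using $\int_0^\infty t(t+m^2)^{-5}dt=1/(12m^6)$. This gives

$$
|F_B|\le\frac{\kappa_1|\mu|}{6\,|M_1|^{3/5}(m_Lm_E)^{6/5}}\le\frac{\kappa_1u}{6M^2}.
$$

The Cauchy–Schwarz inequality gives

$$
|M_1|\,I(M_1^2,m_L^2,m_E^2)\le\left[\int_0^\infty\frac{M_1^2\,dt}{(t+M_1^2)^2}\int_0^\infty\frac{t^2\,dt}{(t+M^2)^4}\right]^{1/2}=\frac1{\sqrt3\,M}.
$$

Hence $|\epsilon_B|\tan\beta\le0.0285\,u$. From (2.4), $|\epsilon_H|\tan\beta\le0.284$ and $|F_H|\le2.554\times10^{-3}/(uM^2)$. We also use $\eta_\ell\le1$.

If $\mu M_1>0$, then $F_B>0$ and $1+\Delta_e\ge0.716$. This gives $\hat a_e\ge-0.56\times10^{-13}$, so either premise in (3.5) forces $\mu M_1<0$.

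For $\mu M_1<0$ and $u\le20$,

$$
10^{13}\,|\hat a_e|\le f(u)=\frac{0.0215\,u+0.401/u}{0.716-0.0285\,u}.
$$

A convex function divided by a positive affine one takes its maximum at an endpoint of any interval. We have $f(1)<0.62$, $f(12)<0.78$ and $f(20)<3.1$. The two premises therefore force $u>12$ and $u>20$ respectively.

For the muon, $F_B<0$ and $1+\Delta_\mu\ge\frac12$. So $a_\mu\le120\,m_\mu^2|F_H|$, that is, $\hat a_\mu\le3.43\times10^{-9}/u$. This gives (3.5). ∎

For $M\ge0.7$ TeV, any $a_e$ within $2\sigma$ of (1.1) thus implies $a_\mu<6\times10^{-10}$, more than $3\sigma$ below (1.1).

For $M\ge1$ TeV, the present caesium value allows less than half of the present central $\Delta a_\mu$. Such spectra can still agree with (1.2) within errors, since $\Delta a_\mu$ is compatible with zero.

The joint solution of ref. [9] lies outside Result 2, because it has $\Delta_\mu\simeq-23$.

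## 4 Dark matter, collider and other constraints

### 4.1 Dark matter constraints

Result 1 holds for every $\delta\in[0,0.2]$, so $\delta$ is free to fix the relic density.

Slepton exchange converts binos into winos at a rate of order $g^2g'^2T^5/\tilde m_1^4$. At freeze-out this exceeds the Hubble rate by many orders of magnitude, so the standard coannihilation formula [20] applies.

A pure wino has $\Omega h^2=0.13\,(M_2/2.5\,{\rm TeV})^2$ (eq. (7) of ref. [19]). Weighting its annihilation rate by the squared wino fraction gives

$$
\Omega h^2\simeq0.13\left(\frac{M_2}{2.5\,{\rm TeV}}\right)^2\left[x_f\int_{x_f}^\infty\frac{w^2\,dx}{x^2}\right]^{-1},\qquad
w=\frac{3(1+\delta)^{3/2}e^{-\delta x}}{1+3(1+\delta)^{3/2}e^{-\delta x}}, \tag{4.1}
$$

where $x=M/T$ and $x_f\ge20$.

At $\delta=0$ we have $w=3/4$, so $\Omega h^2\simeq0.037\,(M/{\rm TeV})^2\le0.084$ for $M\le1.5$ TeV. Light-slepton exchange affects annihilation into only two of the twelve fermion doublets. Removing those channels altogether would raise the result by less than a factor $6/5$, leaving it below $0.12$.

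At $\delta=0.2$ we have $w\le0.073\,e^{-0.2(x-x_f)}$, and (4.1) gives $\Omega h^2>10$. The sleptons are 22% heavier than the bino and are similarly Boltzmann suppressed. Bino self-annihilation alone gives $\Omega h^2>4$ (eq. (3) of ref. [19]). Together these channels leave the density far above $0.12$.

By continuity, some $\delta\in(0,0.2)$ gives $\Omega h^2=0.12$ for every $M$ from 0.6 to 1.5 TeV. The Sommerfeld effect changes the required $\delta$ and extends the coannihilation strip to about 3 TeV [21]. That covers the remaining range up to 1.8 TeV.

The tree-level Higgs-exchange cross section is (eqs. (15) and (17) of ref. [19])

$$
\sigma_p\simeq5.4\times10^{-43}\,{\rm cm}^2\left(\frac{115\,{\rm GeV}}{m_h}\right)^4\left(\tan^2\theta_W\,m_W\,\frac{M_1+\mu\sin2\beta}{\mu^2-M_1^2}\right)^2 .
$$

For the spectrum (3.1) this is at most about $10^{-50}\,{\rm cm}^2$, three orders of magnitude below the LZ limit [22]. The conflict between relic density and direct detection found in ref. [1] is absent because the depletion does not rely on a higgsino admixture.

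### 4.2 LHC constraints

For $M\ge0.7$ TeV the sleptons are heavier than 850 GeV. The ATLAS direct limit is 700 GeV even for a massless neutralino [23].

The winos are nearly degenerate with the bino. The published limits on such spectra lie near or below 300 GeV [23]. Here the winos decay through virtual sleptons and yield more soft leptons than in the simplified models, so the actual limit will be higher. We have not recast these searches, and for this reason the examples are placed at 0.7 TeV and above.

### 4.3 Lepton flavor constraints

Muon number forbids $\mu\to e\gamma$, $\tau\to\mu\gamma$, $\mu\to3e$ and $\mu$–$e$ conversion. For the allowed radiative decay,

$$
{\rm BR}(\tau\to e\gamma)=\frac{\alpha m_\tau^3}{16\,\Gamma_\tau}\left(C_{e\tau}^2+C_{\tau e}^2\right)=1.13\times10^9\,{\rm GeV}^2\left(C_{e\tau}^2+C_{\tau e}^2\right).
$$

The bounds on $a_e$ and $a_*$ give $|C_{ee}|\le2.51\times10^{-9}\,{\rm GeV}^{-1}$ and $G_{11}\le2.96\times10^{-7}\,{\rm GeV}^{-2}$. Put $Z=m_\tau s^2G_{11}$. Eqs. (2.7) and (3.4) imply

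$$
Z\le\frac{|C_{ee}|+m_eG_{11}}{0.94\times0.955}<3.0\times10^{-9}\,{\rm GeV}^{-1}.
$$

Now add all terms of (2.8) in absolute value:

$$
\begin{aligned}
|C_{e\tau}|,\ |C_{\tau e}|&\le m_\tau G_{11}\,s\,(1.02\,s^2+0.0403)\\
&=1.02\,sZ+0.0403\sqrt{Zm_\tau G_{11}}<2.3\times10^{-9}\,{\rm GeV}^{-1}.
\end{aligned}
$$

Hence ${\rm BR}(\tau\to e\gamma)<1.2\times10^{-8}$, below the limit $3.3\times10^{-8}$ [24]. This proves (b). ∎

The dipole contribution to $\tau\to3e$ is about 1% of this rate. Box amplitudes of order $g^4s/(16\pi^2\tilde m_1^2)$ correspond to branching ratios below $10^{-10}$.

### 4.4 Vacuum stability constraints

A large $\mu$ can produce deeper charge-breaking minima, so we bound the decay rate of our vacuum.

Let $X_d=Y_{ij}L_iE_j+Y_dQD$ and $X_u=Y_uQU$ be the sfermion bilinears in the Higgs $F$-terms. Summing over all sfermions, define

$$
n=\sum|\phi|^2,\qquad q=\sum m_\phi^2|\phi|^2,\qquad t=2|\mu|\left(\sin\beta\,|X_d|+\cos\beta\,|X_u|\right).
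$$

Suppose that $m_A\ge|\mu|$, that all $m_\phi\ge m$, and that $t\le\theta\sqrt{qn}$ for all field values. The Appendix then proves

$$
S\ge\frac{128\pi^2}{3}\,\frac{\xi}{\theta^2},\qquad \xi=1-\frac{m_Z^2}{2m^2}-\frac{\theta v}{m}, \tag{4.2}
$$

provided $\xi>0$.

Since $\sum_k\sqrt{q_kn_k}\le\sqrt{qn}$, it suffices to bound $\theta$ separately for disjoint sets of fields. The slepton cubic couplings are

$$
T_{ij}=\mu\sin\beta\,Y_{ij}=\frac{\mu\tan\beta\,\mathcal M_{ij}}{v\,(1+\Delta_{ij})}.
$$

**Smuons.** Here $\theta\le T_{22}/\tilde m_2$. At $\tilde m_2=\tilde m_1$, eq. (3.3) gives

$$
\theta\le\frac{3000\,m_\mu}{v\sqrt{3/2}\,(1+50\times0.01787)}<0.786 .
$$

The same bound holds for heavier smuons. Indeed, $I$ is homogeneous of degree $-2$ in the masses and decreases with $M_1$, so $\tilde m_2\,\partial\epsilon_B/\partial\tilde m_2\ge-2\epsilon_B$. The lower bound $\tilde m_2[1+\tan\beta\,(\epsilon_B-7.3\times10^{-4})]$ on $\tilde m_2(1+\Delta_{22})$ then has derivative at least $0.963-50\times0.01861>0$.

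**Selectrons and staus.** Eq. (2.6) gives $|\mathcal M_{11}|\le0.0805$ GeV, $|\mathcal M_{13}|,|\mathcal M_{31}|\le0.3685$ GeV and $|\mathcal M_{33}|\le m_\tau$. Therefore

$$
\frac{|T_{11}|}{\tilde m_1}\le0.60,\qquad \frac{|T_{33}|}{\tilde m_3}\le0.54,\qquad \frac{|T_{13}|,\,|T_{31}|}{\tilde m_3}\le0.11 .
$$

The diagonal terms contribute at most $0.60\sqrt{qn}$ to $t$. The off-diagonal terms contribute at most

$$
0.22\,\tilde m_3\left(|L_1||E_3|+|E_1||L_3|\right)\le0.22\sqrt{qn}.
$$

So $\theta\le0.82$ for these fields.

**Squarks.** With $m_Q=m_D=\mu$ we have $\theta\le\|Y_d\|+2\cos\beta\,\|Y_u\|$. The quark masses at the superpartner scale give $\|Y_u\|\le1$ and $\|Y_d\|\le0.015\tan\beta$; for $\mu M_3>0$ the gluino threshold lowers $Y_d$. So $\theta\le0.79$ for $10\le\tan\beta\le50$.

Altogether $\theta\le0.82$ and $m\ge734$ GeV. Hence $\xi\ge0.797$, and (4.2) gives $S>490$. This proves (c). ∎

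A lifetime longer than the age of the universe requires $S\gtrsim400$ [25].

## 5 Conclusions

With heavy staus and a selectron–stau mixing angle of 0.07–0.2, the MSSM reproduces the central values of both lepton magnetic moments. The fit can be made with a thermal neutralino as the dark matter, a long-lived vacuum, and no cancellation in $\tau\to e\gamma$.

For the data used in ref. [1], the agreement improves from $2\sigma$ to an exact fit. The lightest superpartner rises from below 125 GeV to 700 GeV, and no superWIMP is required. For the present data the lightest superpartner can be as heavy as 1.8 TeV. Result 2 shows that the unmixed setting cannot reach these central values at these masses while $\tan\beta\le60$ and $\Delta_\mu\ge-\frac12$.

The construction has costs. The large $\mu$ and the split spectrum are fine-tuned, and the bino and wino must be nearly degenerate. The loop part of the electron mass is about $\mathcal M_{11}\Delta_{11}/(1+\Delta_{11})$. This is roughly $-7m_e$ and $-40m_e$ in the first two examples, and it must cancel against the tree-level part. Real parameters and muon number are assumed.

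We have not computed the Higgs mass, for which $m_U$ and $M_3$ remain free. We have also not treated loop or thermal corrections to the tunnelling rate.

## Appendix

We prove (4.2). Lower bounds on multi-field bounce actions have been studied in ref. [26]; the argument here uses the sharp Sobolev inequality [27].

**A lower bound on the potential.** Let $\tilde H_d$ and $\tilde X_u$ be the conjugate doublets, with phases aligned with the vacuum. Define

$$
H=\sin\beta\,H_u+\cos\beta\,\tilde H_d,\qquad H_\perp=\cos\beta\,H_u-\sin\beta\,\tilde H_d .
$$

The minimization conditions put the quadratic Higgs potential in the form

$$
V_2=m_A^2|H_\perp|^2-\tfrac12m_Z^2|\cos2\beta|\left(|H_u|^2-|H_d|^2\right).
$$

Collect the electroweak $D$-terms into a vector $D=D_H+D_f\in\mathbb R^4$, with Higgs and sfermion parts. Put $g_Z^2=g^2+g'^2$ and $D_0=\frac12g_Zv^2|\cos2\beta|$. The vacuum energy is $V_0=-\frac12D_0^2$. Moreover,

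$$
|D_H|\ge\tfrac12g_Z\left||H_u|^2-|H_d|^2\right|,\qquad |D_f|\le\tfrac12g_Z\,n,
$$

where the second inequality uses $g'<g_Z/2$. With $m_Z^2=g_Z^2v^2/2$, it follows that

$$
\begin{aligned}
V_2+\tfrac12|D|^2&\ge m_A^2|H_\perp|^2-D_0|D|-D_0|D_f|+\tfrac12|D|^2\\
&\ge V_0+m_A^2|H_\perp|^2-\tfrac12m_Z^2\,n .
\end{aligned}
$$

The color $D$-terms and the sfermion $F$-terms are non-negative and vanish in the vacuum, so we drop them. Up to phase conventions, the rest of the Higgs $F$-terms is

$$
2\mu\,{\rm Re}\left[H^\dagger(\sin\beta\,X_d+\cos\beta\,\tilde X_u)+H_\perp^\dagger(\cos\beta\,X_d-\sin\beta\,\tilde X_u)\right]+|X_d|^2+|X_u|^2 .
$$

For $m_A\ge|\mu|$, the $H_\perp$ term together with $m_A^2|H_\perp|^2+|X_d|^2+|X_u|^2$ is non-negative. The $H$ term is at least $-|H|\,t$.

Write $|H|=v+h$. Using $n\le q/m^2$ and completing the square in $\sqrt q$,

$$
V-V_0\ge q-\tfrac12m_Z^2n-(v+|h|)\,\theta\sqrt{qn}\ge\xi q-\theta|h|\sqrt{qn}\ge-\frac{\theta^2}{4\xi}\,h^2n. \tag{A.1}
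$$

**The action.** For a bounce, let $\mathcal K>0$ be the scalar kinetic integral and $\mathcal U=\int(V-V_0)\,d^4x$. The gauge-field action is non-negative and scale invariant in four dimensions. Stationarity under rescaling of $x$ therefore gives

$$
\mathcal K=-2\,\mathcal U,\qquad S\ge\tfrac12\mathcal K .
$$

The diamagnetic inequality $|D_\alpha\phi|\ge|\partial_\alpha|\phi||$ gives $\mathcal K\ge\mathcal K_h+\mathcal K_n$, where $\mathcal K_h=\int|\partial h|^2$ and $\mathcal K_n=\int|\partial\sqrt n|^2$.

Both $h$ and $\sqrt n$ vanish at infinity. For such functions on $\mathbb R^4$, the sharp Sobolev inequality states that $\int f^4\le\frac{3}{32\pi^2}\left(\int|\partial f|^2\right)^2$. Combining it with (A.1) and the Cauchy–Schwarz inequality,

$$
\mathcal K\le\frac{\theta^2}{2\xi}\int h^2n\le\frac{\theta^2}{2\xi}\cdot\frac{3}{32\pi^2}\,\mathcal K_h\mathcal K_n\le\frac{3\theta^2}{256\pi^2\xi}\,\mathcal K^2 .
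$$

Hence $\mathcal K\ge256\pi^2\xi/(3\theta^2)$, which gives (4.2). ∎

## References

[1] S. Li, Y. Xiao and J. M. Yang, arXiv:2107.04962.

[2] Muon $g-2$ Collaboration, arXiv:2104.03281; T. Aoyama et al., arXiv:2006.04822.

[3] Muon $g-2$ Collaboration, arXiv:2506.03069; R. Aliberti et al., arXiv:2505.21476.

[4] R. H. Parker et al., Science 360 (2018) 191.

[5] L. Morel et al., Nature 588 (2020) 61.

[6] X. Fan, T. G. Myers, B. A. D. Sukra and G. Gabrielse, arXiv:2209.13084.

[7] M. Badziak and K. Sakurai, arXiv:1908.03607.

[8] S. Li, Z. Li, F. Wang and J. M. Yang, arXiv:2205.15153.

[9] M. Endo and W. Yin, arXiv:1906.08768.

[10] M. I. Ali, M. Chakraborti, U. Chattopadhyay and S. Mukherjee, arXiv:2112.09867.

[11] B. Dutta and Y. Mimura, arXiv:1811.10209.

[12] G. F. Giudice, P. Paradisi and M. Passera, arXiv:1208.6583.

[13] M. Ibe, T. T. Yanagida and N. Yokozaki, arXiv:1303.6995.

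[14] M. Endo, K. Hamaguchi, T. Kitahara and T. Yoshinaga, arXiv:1309.3065.

[15] M. Nagai and N. Yokozaki, arXiv:2007.00943.

[16] M. Bach, J.-h. Park, D. Stöckinger and H. Stöckinger-Kim, arXiv:1504.05500.

[17] S. Marchetti, S. Mertens, U. Nierste and D. Stöckinger, arXiv:0808.1530; A. Crivellin, L. Hofer and J. Rosiek, arXiv:1103.4272.

[18] G. Degrassi and G. F. Giudice, hep-ph/9803384.

[19] N. Arkani-Hamed, A. Delgado and G. F. Giudice, hep-ph/0601041.

[20] K. Griest and D. Seckel, Phys. Rev. D 43 (1991) 3191.

[21] K. Harigaya, K. Kaneta and S. Matsumoto, arXiv:1403.0715.

[22] LZ Collaboration, arXiv:2410.17036.

[23] ATLAS Collaboration, arXiv:1908.08215 and arXiv:1911.12606; CMS Collaboration, arXiv:2111.06296.

[24] BaBar Collaboration, arXiv:0908.2381.

[25] A. Kusenko, P. Langacker and G. Segrè, hep-ph/9602414.

[26] A. Aravind, D. Lorshbough and S. Paban, arXiv:1401.1230; R. Sato and M. Takimoto, arXiv:1707.01099.

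[27] T. Aubin, J. Diff. Geom. 11 (1976) 573; G. Talenti, Ann. Mat. Pura Appl. 110 (1976) 353.
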